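# The exotic almost contact structure on $S^{8k-1}$ is not Stein fillable: a proof without Bernoulli numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowden, Crowley and Stipsicz proved that for $k\ge2$ the exotic stable almost contact structure on $S^{8k-1}$ is not Stein fillable. Their proof rests on a 2-adic congruence for Bernoulli numbers. We give a short proof, uniform in $k$, that uses no Bernoulli numbers, signature estimates or surgery. It evaluates one integer polynomial at $e^{\pi i/3}$ in two ways. We also recover their results on highly connected manifolds of dimensions $8k-1$ and $8k$.

## 1. Introduction

All manifolds are smooth. An almost contact structure determines a stable complex structure, also called a stable almost contact structure. Since $\pi_{8k-1}(SO/U)\cong\mathbb Z/2$, the oriented sphere $S^{8k-1}$ has two of these up to homotopy. One is $\zeta_{\rm std}$, induced by the ball in $\mathbb C^{4k}$. The other is the exotic structure $\zeta_{\rm ex}$.

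We reprove the non-fillability theorem of Bowden, Crowley and Stipsicz [BCS2, Theorem 1.7 and Corollary 1.9].

**Theorem A.** *Let $k\ge 2$.*

1. *The structure $\zeta_{\rm ex}$ on $S^{8k-1}$ is not represented by a Stein fillable contact structure.*
2. *Every closed $(4k-2)$-connected $(8k-1)$-manifold that admits an almost contact structure admits one that is not represented by a Stein fillable contact structure.*

We deduce it from the following extension theorem.

**Theorem B.** *Let $k\ge2$, let $X$ be a closed $(4k-2)$-connected $8k$-manifold, and let $D\subset X$ be an $8k$-disc. Every stable complex structure on $X^\circ=X\setminus\operatorname{int}D$ extends over $X$.*

Theorem B also gives the criterion [BCS2, Theorem 1.8] for a $(4k-1)$-connected $8k$-manifold to be stably complex (Section 5). The results of [BCS2] on maximal elements, products and connected sums are independent of these, and we do not discuss them.

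### Previous work

Heaps [H] identified the obstruction in Theorem B with the parity of $\langle\hat A(X)\operatorname{ch}(TX\otimes\mathbb C),[X]\rangle$. Ding and Geiges [DG] showed that this number is even for almost parallelizable manifolds and for highly connected 16-manifolds. Their calculation gives Theorem A(1) for $k=2$.

The only proof for all $k\geq 2$ that I know of is the one in [BCS2]. It has the following ingredients.

- Yang's criterion [Y] for stable complex structures, stated in terms of Bernoulli numbers and the signature.
- A lower bound for the power of 2 dividing the signature, derived from Wall's formula for the $\hat A$-genus [W].
- A divisibility theorem for differences of reciprocals of Bernoulli numbers. Kellner deduces it from a congruence of Carlitz in the appendix to [BCS2].
- A surgery argument showing that the stable structure on the boundary sphere does not depend on the almost complex structure of the filling.
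- For part (2), the bordism characterization of Stein fillability from [BCS1].

The cases $k=2$, $k$ odd, and $k>2$ even are treated separately.

### What is new

The proof below uses none of these five ingredients and has no case distinction. The obstruction is the parity of an integer $m$. We form a polynomial $P(t)\in\mathbb Z[t]$ from the $\hat A$-genera of $X$ twisted by the exterior powers of its complexified normal bundle. Put $\omega=e^{\pi i/3}$. Pairing conjugate terms shows that $P(\omega)$ is a unit times $m$ modulo 2. The triple angle formula for $\sinh$ shows that $P(\omega)$ is divisible by 2.

Theorem B also needs one degree less connectivity than the corresponding statements in [BCS2]. This lets us prove Theorem A(2) by gluing two fillings together.

Two ideas are borrowed. Detecting the obstruction by the parity of a twisted $\hat A$-genus goes back to Heaps. The identity in Step 4 is the classical relation between $\hat A$ and Bott's cannibalistic class $\rho^3$ (see [Ad, B2]). We prove what we need of both.

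## 2. Standard facts

We regard a stable complex structure as a complex structure on the normal bundle of an embedding in Euclidean space of large even codimension. This is equivalent to the tangential definition. Besides elementary homotopy theory, we use the following classical results.

**(F1) Bott periodicity** [B1, B2, At]. The map
$$\mathbb Z\cong\pi_{8k-1}(SO)\longrightarrow\pi_{8k-1}(SO/U)\cong\mathbb Z/2$$
is onto. Complexification $\widetilde{KO}(S^{8k})\to\widetilde K(S^{8k})$ is an isomorphism. The Chern character maps $\widetilde K(S^{2n})$ isomorphically onto $H^{2n}(S^{2n};\mathbb Z)$. In particular, for a complex bundle on $S^{2n}$, the class $c_n=\pm(n-1)!\operatorname{ch}_n$ is divisible by $(n-1)!$.

**(F2) Exterior powers** [At]. The operation $\lambda_t(V)=\sum_i\Lambda^i(V)\,t^i$ extends naturally to $K$-theory and satisfies $\lambda_t(x+y)=\lambda_t(x)\lambda_t(y)$. For $g\in\widetilde K(S^{2n})$ and $i\ge 1$,
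$$\lambda^i(g)=(-1)^{i-1}i^{\,n-1}g.$$
Indeed, products vanish in $\widetilde K(S^{2n})$, so Newton's formula reads $\psi^i(g)=(-1)^{i-1}i\,\lambda^i(g)$. The Adams operation $\psi^i$ acts on this group as multiplication by $i^n$.

**(F3) Integrality** [AH]. If $X$ is a closed spin manifold and $x\in K(X)$, then $\langle\hat A(X)\operatorname{ch}x,[X]\rangle$ is an integer. In particular, $\hat A[X]=\langle\hat A(X),[X]\rangle$ is an integer.

**(F4) Wu's formula** [MS]. The total Wu class $v$ of a closed $8k$-manifold $X$ satisfies $w(TX)=\operatorname{Sq}v$. Moreover $u^2=v_{4k}u$ for all $u\in H^{4k}(X;\mathbb Z/2)$.

**(F5) Stein domains** [CE]. A Stein domain of real dimension $2n$ has a handle decomposition with all indices at most $n$. Dually, it is obtained from its boundary, up to homotopy, by attaching cells of dimension at least $n$.

## 3. Proof of Theorem B

Let $\nu$ be the normal bundle of $X$, of large rank $2r$, and put $N=\nu\otimes\mathbb C$. Let $J$ be a complex structure on $\nu|_{X^\circ}$, and orient $\nu$ and $X$ accordingly. The manifold $X$ is spin because it is 2-connected.

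Let $q\colon X\to S^{8k}$ collapse $X^\circ$ to a point. Let $g\in K(X)$ be the pullback under $q$ of a generator of $\widetilde K(S^{8k})$, chosen so that $\langle\operatorname{ch}g,[X]\rangle=1$.

### Step 1. The obstruction

*There are a complex bundle $E$ of rank $r$ on $X$ extending $(\nu|_{X^\circ},J)$, and an integer $m$, such that*
$$N=E+\overline E+mg\quad\text{in }K(X),\tag{1}$$
*and $J$ extends over $X$ if and only if $m$ is even.*

Trivialize $\nu$ over $D$. Then $J|_{\partial D}$ is a map $S^{8k-1}\to SO(2r)/U(r)$, and $J$ extends exactly when this map is null-homotopic. By (F1) the map lifts to some $f\colon S^{8k-1}\to SO(2r)$, and it is null-homotopic exactly when $[f]\in\pi_{8k-1}(SO)\cong\mathbb Z$ is even.

The lift $f$ is a complex trivialization of $(\nu,J)$ over $\partial D$. Use it to glue $D\times\mathbb C^r$ to $(\nu|_{X^\circ},J)$, and call the result $E$. The real bundles $E_{\mathbb R}$ and $\nu$ differ only by the clutching map $f$ along $\partial D$. Their difference in $KO(X)$ is therefore the pullback under $q$ of $\pm[f]$ times a generator of $\widetilde{KO}(S^{8k})$. Complexifying and using (F1) gives (1), with $m=\pm[f]$.

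### Step 2. The reduced index

By (F3), the formula
$$\delta(x)=\big\langle\hat A(X)\,(\operatorname{ch}x-\operatorname{rk}x),[X]\big\rangle$$
defines an additive map $\delta\colon K(X)\to\mathbb Z$. *For every $x\in K(X)$,*
$$\delta(xg)=\operatorname{rk}x,\qquad \delta(\bar x)=\delta(x),\qquad \delta(x\bar x)\equiv0\pmod 2.\tag{2}$$

The first identity holds because $\operatorname{ch}g$ lies in the top degree. For the second, note that $\hat A(X)$ lies in degrees divisible by 4, while conjugation changes $\operatorname{ch}x$ only in degrees congruent to 2 modulo 4.

For the third, write $x=d+x_0$ with $d=\operatorname{rk}x$, and put $u=\operatorname{ch}_{2k}(x)\in H^{4k}(X;\mathbb Q)$. By the connectivity of $X$, both $\operatorname{ch}x_0$ and $\operatorname{ch}\bar x_0$ equal $u$ plus terms of higher degree. Hence
$$\delta(x\bar x)=2d\,\delta(x_0)+\langle u^2,[X]\rangle .$$

Since $X$ is $(4k-2)$-connected, the Hurewicz map $\pi_{4k}(X)\to H_{4k}(X;\mathbb Z)$ is onto. By (F1), $u$ therefore takes integer values on $H_{4k}(X;\mathbb Z)$. So it lifts to an integral class, which we also call $u$. Represent the Poincaré dual of $u$ by a map $s\colon S^{4k}\to X$. By general position we may assume that $s$ misses $D$.

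Pulling Wu's formula back to the sphere gives $s^*v_{4k}=w_{4k}(s^*TX)=w_{4k}(s^*\nu)$. As $s^*\nu=s^*E_{\mathbb R}$, we obtain
$$\langle u^2,[X]\rangle\equiv\langle v_{4k}u,[X]\rangle\equiv\langle w_{4k}(s^*\nu),[S^{4k}]\rangle\equiv\langle c_{2k}(s^*E),[S^{4k}]\rangle\pmod 2 .$$
The last number is divisible by $(2k-1)!$, by (F1). It is thus even, and (2) follows. This is the only place where we use $k\ge2$.

### Step 3. A polynomial modulo 2

Apply $\delta$ to power series coefficientwise, and define
$$P(t)=\delta(\lambda_tN)=\sum_{i=0}^{2r}\delta(\Lambda^iN)\,t^i\in\mathbb Z[t].$$
*We claim that*
$$P(t)\equiv m\,t\,(1+t^2)^{r-1}\pmod{2\mathbb Z[t]}.\tag{3}$$

By (F2), $\lambda_t(g)=1+h(t)g$, where
$$h(t)=\sum_{i\ge1}(-1)^{i-1}i^{\,4k-1}t^i\equiv t+t^3+t^5+\cdots\equiv\frac{t}{1+t^2}\pmod 2 .$$
Since $g^2=0$, equation (1) gives
$$\lambda_tN=\lambda_tE\cdot\lambda_t\overline E\cdot\big(1+m\,h(t)\,g\big).$$
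Apply $\delta$ and use the first identity in (2):
$$P(t)=\sum_{i,j}\delta\big(\Lambda^iE\cdot\overline{\Lambda^jE}\big)\,t^{i+j}+m\,h(t)\,(1+t)^{2r}.$$
By the other two parts of (2), the terms indexed by $(i,j)$ and $(j,i)$ are equal, and the terms with $i=j$ are even. So the double sum vanishes modulo 2. Since $(1+t)^{2r}\equiv(1+t^2)^r$, this proves (3).

### Step 4. Evaluation at a sixth root of unity

Let $\omega=e^{\pi i/3}$, so that $1+\omega^2=\omega$. *We claim that*
$$P(\omega)=(3\omega)^r\,(3^{4k}-1)\,\hat A[X].\tag{4}$$

Let $\pm y_1,\dots,\pm y_r$ be the formal Chern roots of $N$. Since $\nu$ is stably inverse to $TX$,
$$\hat A(X)=\prod_{j=1}^r\frac{\sinh(y_j/2)}{y_j/2}.$$
Also
$$\operatorname{ch}(\lambda_\omega N)=\prod_{j=1}^r(1+\omega e^{y_j})(1+\omega e^{-y_j})=\omega^r\prod_{j=1}^r(1+2\cosh y_j).$$
The identity $\sinh(y/2)\,(1+2\cosh y)=\sinh(3y/2)$ now gives
$$\hat A(X)\operatorname{ch}(\lambda_\omega N)=(3\omega)^r\prod_{j=1}^r\frac{\sinh(3y_j/2)}{3y_j/2}.$$
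The last product is $\hat A(X)$ with each $y_j$ replaced by $3y_j$. Its component in $H^{8k}$ is homogeneous of degree $4k$ in the $y_j$, so it evaluates to $3^{4k}\hat A[X]$ on $[X]$. The degree zero part of $\operatorname{ch}(\lambda_\omega N)$ is $(3\omega)^r$, so the rank term in $\delta$ subtracts $(3\omega)^r\hat A[X]$. This proves (4).

### Conclusion

Work in the ring $\mathbb Z[\omega]=\mathbb Z\oplus\mathbb Z\omega$. By (3), $P(\omega)\equiv m\,\omega^r \pmod 2$. By (4), $P(\omega)\equiv0\pmod 2$, because $3^{4k}-1$ is even and $\hat A[X]$ is an integer. Since $\omega$ is a unit, $m$ is even. By Step 1, $J$ extends over $X$. $\qquad\blacksquare$

## 4. Proof of Theorem A

Let $M$ be a closed $(4k-2)$-connected $(8k-1)$-manifold with a stable complex structure $\zeta$. Let $\zeta'$ be obtained by changing $\zeta$ inside a disc $B\subset M$ by the nonzero element of $\pi_{8k-1}(SO/U)$. This means that $\zeta$ and $\zeta'$ agree outside $\operatorname{int}B$, and that their restrictions to $B$ together form a map
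$$S^{8k-1}=B\cup_{\partial B}B\longrightarrow SO/U$$
that is not null-homotopic.

**Proposition.** *For $k\ge2$, $(M,\zeta)$ and $(M,\zeta')$ cannot both bound compact $(4k-2)$-connected stably complex manifolds. In particular, $\zeta$ and $\zeta'$ cannot both be represented by Stein fillable contact structures.*

*Proof.* Suppose that they bound such manifolds $W$ and $W'$. The closed manifold
$$X=W\cup(M\times[0,1])\cup W'$$
is $(4k-2)$-connected, by the van Kampen, Mayer–Vietoris and Hurewicz theorems.

Embed $M$ in $\mathbb R^n$ with large even codimension. Embed $X$ in $\mathbb R^n\times\mathbb R$, using the product embedding on $M\times[0,1]$ and placing $W$ below height 0 and $W'$ above height 1. The normal bundle of $X$ then has complex structures over $W$ and $W'$. After a homotopy, their boundary values are exactly $\zeta$ and $\zeta'$. Extend them over $(M\setminus\operatorname{int}B)\times[0,1]$, constantly in the second coordinate.

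We now have a stable complex structure outside the interior of the disc $D=B\times[0,1]$. On $\partial D$ it represents the nonzero element of $\pi_{8k-1}(SO/U)$, by the definition of $\zeta'$. So it does not extend over $D$, which contradicts Theorem B.

Finally, a Stein filling of $M$ is $(4k-2)$-connected by (F5). Its complex structure induces on $M$ the stable class of the contact structure that it fills. This proves the second assertion. $\qquad\blacksquare$

*Proof of Theorem A(1).* Take $M=S^{8k-1}$ and $\zeta=\zeta_{\rm std}$, which is filled by the ball. Then $\zeta'=\zeta_{\rm ex}$, and the Proposition applies. $\qquad\blacksquare$

*Proof of Theorem A(2).* An almost contact structure $\varphi$ on $M$ is a section of a bundle with fibre
$$SO(8k-1)/U(4k-1)\cong SO(8k)/U(4k).$$
The fibrations $SO(2n)/U(n)\to SO(2n+2)/U(n+1)\to S^{2n}$, for $n\ge4k$, show that $\pi_{8k-1}$ of this fibre maps onto $\pi_{8k-1}(SO/U)$. So if $\varphi$ stabilizes to $\zeta$, we can change it inside a disc to an almost contact structure $\varphi'$ that stabilizes to $\zeta'$. By the Proposition, at least one of $\varphi$ and $\varphi'$ is not represented by a Stein fillable contact structure. $\qquad\blacksquare$

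## 5. Highly connected $8k$-manifolds

This section is not needed for Theorem A. It recovers [BCS2, Theorem 1.8]. Let $F\colon BU\to BSO$ be the forgetful map.

**Corollary.** *Let $Y$ be a closed oriented $(4k-1)$-connected $8k$-manifold whose stable tangent bundle is classified by $\tau\colon Y\to BSO$. Then $Y$ admits a stable complex structure if and only if one of the following holds:*

1. *$k\ge3$ is odd;*
2. *$k=1$ and the signature $\sigma(Y)$ is even;*
3. *$k$ is even and $\tau_*\pi_{4k}(Y)\subseteq F_*\pi_{4k}(BU)$.*

*Proof.* The punctured manifold $Y^\circ$ is homotopy equivalent to a wedge of $4k$-spheres. It therefore has a stable complex structure exactly when $\tau_*\pi_{4k}(Y)\subseteq F_*\pi_{4k}(BU)$. For odd $k$ this condition always holds, since then $\pi_{4k-1}(SO/U)=0$ [B1]. Theorem B now settles every $k\ge2$.

For $k=1$, Step 1 and the first two identities in (2) remain valid. They give $m=\delta(N)-2\delta(E)$. In dimension 8 we have
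$$\hat A(Y)=1-\frac{p_1}{24}+\frac{7p_1^2-4p_2}{5760},\qquad \operatorname{ch}N=2r-p_1-\frac{p_1^2-2p_2}{12},$$
where $p_i=p_i(TY)$. The signature theorem gives $\sigma(Y)=\langle 7p_2-p_1^2,[Y]\rangle/45$. Hence
$$\delta(N)=\frac{\langle4p_2-p_1^2,[Y]\rangle}{24}=\sigma(Y)-16\,\hat A[Y],$$
and $m\equiv\sigma(Y)\pmod2$. $\qquad\blacksquare$

In particular, $\mathbb{HP}^2$ shows that Theorem B fails for $k=1$.
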